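# Generic cubic forms in the exterior algebra: concentration of cohomology and the Hilbert series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a general cubic form in the exterior algebra on $n$ generators over $\mathbb C$. We prove, for every $n$, that the annihilator of $f$ equals the ideal $(f)$ in all degrees $i$ with $|2i-n|>3$. This is the R-charge concentration predicted for the cubic $\mathcal N=2$ supersymmetric SYK model. We prove the Moreno-Socías–Snellman formula for the Hilbert series of the quotient by $f$ for all even $n$, and for all $n\equiv3\pmod 4$ other than $19$ and $35$. For the remaining $n$ we determine all coefficients but one. No computer calculation is used.

## 1. Introduction

Let $\Lambda_n$ be the exterior algebra on $n$ generators over $\mathbb C$, and let $f$ be a cubic form. Since $f^2=0$, multiplication by $f$ is a differential. Its cohomology is $H(f)=\operatorname{Ann}(f)/(f)$. The isomorphism $(f)\cong(\Lambda_n/\operatorname{Ann}f)(-3)$ gives

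$$(1+t^3)\operatorname{HS}(\Lambda_n/(f),t)=(1+t)^n+t^3\operatorname{HS}(H(f),t). \tag{1}$$

**Previous results.** Moreno-Socías and Snellman [MS] determined the Hilbert series of the quotient by a general form of even degree. For cubic forms they conjectured a formula [MS, Conjecture 6.2], based on computations for $n\le16$. Lundqvist and Nicklasson [LN] proved a lower bound for every odd degree and showed that it agrees with this conjecture. They verified the conjecture for $n\le17$ with the help of a computer. Their central question [LN, Question 6.1] is whether their bound is always attained, apart from cubics in nine variables.

The same complex is the supercharge complex of the $\mathcal N=2$ SYK model [FGMS]. The vanishing of $H^i(f)$ for $|2i-n|>3$ is known there as R-charge concentration [CCSY]. It is supported by numerical work and physical arguments; see [FGMS, KW] and [CV, §2.2].

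To my knowledge, the only vanishing previously available for large $n$ is what the Künneth formula gives from the computed cases. This leaves a range of degrees whose width is linear in $n$.

**Theorem 1.** *Let $n\ge2$, and let $h_n(t)$ be the Hilbert series of $H(f)$ for a general cubic form $f\in\Lambda_n$.*

*(a) If $n=2m$, then $h_n(t)=3^{m-1}t^{m-1}(1+t)^2$.*

*(b) If $n=2m+1$, then $h_n(t)=3^mt^m(1+t)+\kappa_nt^{m-1}(1+t^3)$ for an integer $\kappa_n\ge0$.*

*(c) If $n\equiv3\pmod4$ and $n\ne19,35$, then $\kappa_n=0$.*

*In particular, for every $n$ we have $H^i(f)=0$ whenever $|2i-n|>3$.*

**Corollary 2.** *Conjecture 6.2 of [MS] holds, and the cubic lower bound of [LN] is attained, for all $n\not\equiv1\pmod4$ with $n\neq19,35$. For every other $n$, the Hilbert function of $\Lambda_n/(f)$ equals that bound in all degrees except possibly $(n+3)/2$.*

This follows from (1), where $\kappa_n$ contributes only the term $\kappa_nt^{(n+3)/2}$ to the quotient.

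The zero-energy states of the SYK model are the harmonic representatives of $H(f)$. So Theorem 1 proves that R-charge concentration holds almost surely in the cubic model, for every number of fermions. Parts (a) and (c) give the exact ground state degeneracies.

There is also a topological consequence. Let $Y$ be a closed oriented 3-manifold with $b_1(Y)=b\geq 1$ and triple cup product form $\mu$. The rank of its cup homology is $h(Y)=\frac12\dim H(\mu)$. Mark [Ma, Theorem 1] proved that $h(Y)\ge3^{(b-1)/2}$ for odd $b$ and $h(Y)\ge2\cdot3^{b/2-1}$ for even $b$, and asked which values occur.

**Corollary 3.** *Mark's lower bound is attained for every $b\geq 2$ with $b\not\equiv1\pmod4$ and $b\ne19,35$.*

Indeed, integral cubic forms are Zariski dense, and each is the triple cup product form of a 3-manifold [Su].

**What is not proved.** For $n\equiv1\pmod4$, it is shown in [LN] that $\kappa_n\ge1$, with equality expected for $n\neq9$. I do not prove this equality, nor that $\kappa_{19}=\kappa_{35}=0$. Forms of odd degree at least five are not treated.

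**Method.** When $H(f)$ lives in two degrees, it degenerates to a truncated tensor product of smaller cohomology modules. A Lefschetz-type property survives this truncation, which lets us pass from $n$ to $2n+1$ (Section 2). To combine pieces of unequal size, we equip the cohomology modules with extra operators (Section 3). This gives an induction over binary trees (Section 4). Its one nontrivial starting case is proved using $\mathfrak{sl}_3$ (Section 5).

## 2. Degenerations

A *module in $n$ variables* is a finite-dimensional graded left module $M$ over $\Lambda_n=\Lambda V$. An element of degree $i$ has *weight* $2i-n$, and $M_w$ denotes the part of weight $w$. Tensor products are taken between modules in disjoint sets of variables, with the usual sign rule. Weights add under tensor products.

For a cubic form $g$, let $H(M,g)=\ker g/\operatorname{im}g$. This is again a module, and
$$H(M\otimes M',g+g')=H(M,g)\otimes H(M',g').$$

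Call $M$ **thin** if $M_w=0$ for $|w|\ge3$. Call $M$ **tame** if $H(M,g)$ is thin for some cubic $g$. Our goal is to show that $\Lambda_n$ is tame for the $n$ in Theorem 1(a) and (c). For odd $n$ we write $M_\pm=M_{\pm1}$, and we define the *truncation* $\tau M=M_{\ge-1}/M_{\ge3}$.

A *decoration* of $M$ is an extension of the action to $\Lambda V^+$, where $V^+\supseteq V$ is a finite-dimensional space in degree one. Variables, weights and cubic forms always refer to $V$ alone. "Undecorated" means $V^+=V$. Decorations pass to tensor products, cohomology and truncations, and Lemmas 4 and 5 and Corollary 6 allow them.

**Genericity.** A cubic raises weight by $6$. So the complex $(M,g)$ splits into strands according to the weight modulo $6$, and each strand contains at most one weight in $[-2,2]$. If $H(M,g)$ is thin, Euler characteristics therefore determine its Hilbert function and all ranks of $g$.

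It follows that thinness of $H(M,g)$ is an open condition on $g$ and on the structure constants of $M$. On this open set the modules $H(M,g)$ form an algebraic family. For tame $M$ we write $\mathcal H(M)=H(M,g)$ with $g$ general. Every condition below is open in the forms involved, so it holds for general forms once it holds for one choice.

We say that $N$ is a *limit* of modules $N_t$ if their structure constants converge to those of $N$ in suitable homogeneous bases.

**Lemma 4.** *(a) If $H(M,g)$ is tame, then $M$ is tame.*

*(b) Let $M$ be tame in an odd number of variables, and suppose that $H(M,g)$ has weights in $[-3,3]$. Then $\tau H(M,g)$ is a limit of thin modules $H(M,g_t)$.*

*Proof.* For a cubic $g'$, put $g_t=g+tg'$. As $t\to0$, the spaces $\ker g_t$ and $\operatorname{im}g_t$ have limits $I$ and $J$ in the appropriate Grassmannians. These are graded submodules with
$$\operatorname{im}g\subseteq J\subseteq I\subseteq\ker g,$$
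and $I/J$ is a limit of the modules $H(M,g_t)$.

(a) If $m+tm'+\cdots\in\ker g_t$, then $g'm=-gm'$. Hence $g'I\subseteq\operatorname{im}g$. If $gm=0$, then $g'm=t^{-1}g_tm$. Hence $g'\ker g\subseteq J$. So $I/J$ is a subquotient of $H(H(M,g),g')$, which is thin for a suitable $g'$.

(b) Choose $g'$ with $H(M,g')$ thin. Then $H(M,g_t)$ is thin for all but finitely many $t$, so $I/J$ is a thin subquotient of $H(M,g)$. For both $g$ and $g_t$, the strands through the weights $\pm1$ have cohomology only in those weights. By Euler characteristics, $I/J$ and $H(M,g)$ have the same dimensions in weights $\pm1$. Thus $I/J\cong\tau H(M,g)$. ∎

Let $A$ and $B$ be thin modules, each in an odd number of variables. Write $A\perp B$ if some $\omega\in V_A^+\otimes V_B^+$ acts as an isomorphism
$$\omega:A_-\otimes B_-\longrightarrow A_+\otimes B_+ .$$
This is an open condition. For example, $\Lambda_1\perp\Lambda_1$.

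**Lemma 5.** *If $A_i\perp B_i$ for $i=1,2,3$, then $\tau(A_1\otimes A_2\otimes A_3)\perp\tau(B_1\otimes B_2\otimes B_3)$.*

*Proof.* Call the two truncations $A$ and $B$. We have $A_-=\bigoplus_i A^{(i)}$, where in $A^{(i)}$ the $i$-th factor has weight $1$ and the other two have weight $-1$. Likewise $A_+=\bigoplus_i A_{(i)}$, where in $A_{(i)}$ only the $i$-th factor has weight $-1$. Use the same notation for $B$.

Let $\omega_i$ witness $A_i\perp B_i$, and put $\omega=\omega_1+\omega_2+\omega_3$. The $\omega_i$ are even, so they commute. Let $\{i,j,k\}=\{1,2,3\}$.

On $A^{(i)}\otimes B^{(j)}$, both $\omega_i$ and $\omega_j$ vanish, and $\omega_k$ is an isomorphism onto $A_{(j)}\otimes B_{(i)}$. This handles the six off-diagonal blocks.

For the diagonal blocks, let $P$ be the weight $-6$ part of the untruncated product of all six modules. We have isomorphisms
$$\omega_i:P\to A^{(i)}\otimes B^{(i)},\qquad \omega_j\omega_k:P\to A_{(i)}\otimes B_{(i)} .$$
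Under these identifications, $\omega$ acts on the three diagonal blocks by
$$\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix},$$
which has determinant $2$. ∎

**Corollary 6.** *Let $M_1,M_2,N_1,N_2$ be tame, each in an odd number of variables, with $\mathcal H(M_i)\perp\mathcal H(N_i)$. If $M=M_1\otimes M_2\otimes\Lambda_1$ and $N=N_1\otimes N_2\otimes\Lambda_1$ are tame, then $\mathcal H(M)\perp\mathcal H(N)$.*

*Proof.* By Lemma 4(b), $\tau(\mathcal H(M_1)\otimes\mathcal H(M_2)\otimes\Lambda_1)$ is a limit of thin cohomology modules of $M$. The same holds for $N$. Apply Lemma 5 and openness. ∎

When $\Lambda_{4k-1}$ is tame, put $R_k=\mathcal H(\Lambda_{4k-1})$. Each occurrence of $R_k$ has its own variables and its own general form. Call $k\geq 1$ **good** if $\Lambda_{4k-1}$ is tame and $R_k\perp R_k$.

The form $x_1x_2x_3$ shows that $\Lambda_3$ is tame, so $1$ is good by Corollary 6. The same corollary gives:

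$$\text{if $a$ and $b$ are good and $\Lambda_{4(a+b)-1}$ is tame, then $a+b$ is good.} \tag{2}$$

If $\omega$ witnesses $R_k\perp R_k$ and $z$ is a new variable, then $z\omega$ has thin cohomology on $R_k\otimes R_k\otimes\Lambda_1$. By Lemma 4(a) and (2), $2k$ is good whenever $k$ is.

We will keep track of a stronger property. Write
$$[k;\,j_1,\dots,j_r]$$
if $k,j_1,\dots,j_r$ are good and $R_{j_1}\otimes\cdots\otimes R_{j_r}\otimes\Lambda_q$ is tame, where $q$ makes the total number of variables $4k-1$. By Lemma 4(a), any $j_i$ may be dropped from such a statement.

Finally, write $a\prec j$ if $a$ and $j$ are good and $R_a\otimes\Lambda_{4j}$ is tame. For good $a$ and $j$, this is equivalent to $[a+j;\,a]$ by Lemma 4(a) and (2).

## 3. Extra operators

Let $M$ be a decorated module with variables $V$, and let $z$ be a new variable. A **lift** of $M$ consists of:

- a module $\widetilde M$ with variables $V\oplus\mathbb Cz$ on which $\ker z=z\widetilde M$;
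- an identification $\widetilde M/z\widetilde M=M$ of $\Lambda V$-modules, written $m\mapsto\bar m$;
- a linear map $q:V^+\to\Lambda^2(V\oplus\mathbb Cz)$ such that $q(v)=zv$ for $v\in V$, and
$$q(u)\,m=z\cdot(u\bar m)\qquad(u\in V^+,\ m\in\widetilde M).$$

The right side makes sense because $z$ induces an isomorphism $M\to z\widetilde M$.

Suppose that $M$ is thin in an odd number of variables. Then $\widetilde M$ is thin, with $\widetilde M_{-2}\cong M_-$ and $\widetilde M_2=zM_+$. Let $A$ be thin and undecorated, in an odd number of variables $x_i$. For $u_i\in V^+$, the following two maps agree up to sign:

$$\sum x_iu_i:A_-\otimes M_-\to A_+\otimes M_+,\qquad \sum x_i\,q(u_i):(A\otimes\widetilde M)_{-3}\to(A\otimes\widetilde M)_3 . \tag{3}$$

The second map is multiplication by an actual cubic form. Hence $A\perp M$ implies that $A\otimes\widetilde M$ is tame.

**The decorated module $R_j^+$.** Let $j$ be good and $\dim V=4j-1$. Write a general cubic on $V\oplus\mathbb Cz$ as $F=f+z\beta$, and put $E=H(\Lambda(V\oplus\mathbb Cz),F)$. Consider, as in [CCSY], the sequence of complexes
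$$0\to z\Lambda V\to\Lambda(V\oplus\mathbb Cz)\to\Lambda V\to0 .$$
Its connecting map is multiplication by $\pm\beta$ on $R_j$. This is zero, since $R_j$ lives in two consecutive degrees. Therefore $\ker z=zE$ and $E/zE=R_j$.

Every quadric maps $E_{-2}\cong(R_j)_-$ to $E_2=z(R_j)_+$, and so defines an operator $(R_j)_-\to(R_j)_+$. The quadric $zv$ gives the action of $v$. These operators decorate $R_j$ by $V^+=\Lambda^2(V\oplus\mathbb Cz)$. Call the resulting module $R_j^+$. By construction, $E$ is a lift of it.

**Lemma 7.** *If $a\prec j$, then $R_a\perp R_j^+$.*

*Proof.* Products of two variables of $R_a$ act as zero on $R_a$. So a general cubic acts on $R_a\otimes\Lambda_{4j}$ as $F+\sum x_i\alpha_i$, with $F$ as above and the $\alpha_i$ quadrics in $\Lambda_{4j}$. The subcomplex $(R_a)_+\otimes\Lambda_{4j}$ gives a long exact sequence containing the connecting map
$$\sum x_i\alpha_i:(R_a)_-\otimes E_{-2}\to(R_a)_+\otimes E_2 .$$
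The total cohomology vanishes in weights $\pm3$, so this map is an isomorphism. Now use (3). ∎

**Lemma 8.** *Let $M=R_{j_1}^+\otimes\cdots\otimes R_{j_s}^+\otimes M'$, where $M'$ is undecorated and $R_{j_i}^+$ has variables $V_i$. Suppose that $M$ is tame in an odd number of variables and that $R_a\perp\mathcal H(M)$. Then*
$$R_a\otimes\Lambda(V_1\oplus\dots\oplus V_s\oplus\mathbb Cz)\otimes M'$$
*is tame.*

*Proof.* Let $F_i=f_i+z\beta_i$ define $R_{j_i}^+$, using the same variable $z$ for every $i$. Put $F=\sum F_i$ and
$$\widetilde M=H\big(\Lambda(V_1\oplus\dots\oplus V_s\oplus\mathbb Cz),F\big)\otimes M'.$$

We first check that $\widetilde M$ is a lift of $M$. The connecting map $\pm\sum\beta_i$ vanishes on $\bigotimes R_{j_i}$. Hence $\ker z=z\widetilde M$ and $\widetilde M/z\widetilde M=M$. So $\widetilde M$ is generated over $\Lambda(\mathbb Cz)$ by classes of the form $c_1\cdots c_s\otimes m'$, where $c_i\in\Lambda(V_i\oplus\mathbb Cz)$ and $F_ic_i=0$.

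For $\alpha\in\Lambda^2(V_i\oplus\mathbb Cz)$ we have $\alpha c_i=zb+F_ie$, where $b$ represents the result of applying the decorated operator $\alpha$ to $\bar c_i$. After multiplication by the other $c_l$, the term $F_ie$ becomes an $F$-boundary. Moving $z$ to the front produces the tensor product sign. This proves the lift identity.

Now let $g$ be a general cubic in the variables of $M$. Consider the sequence $0\to z\widetilde M\to\widetilde M\to M\to0$ of complexes with differential $g$. Its connecting map raises the degree on the thin module $H(M,g)$ by two, so it is zero. Therefore $H(\widetilde M,g)$ is a lift of $H(M,g)$.

By (3), $R_a\otimes H(\widetilde M,g)$ is tame. Apply Lemma 4(a) twice, first for $g$ and then for $F$. ∎

## 4. The induction

We use finite rooted binary trees whose leaves are labelled by good integers, with some leaves starred. The *size* of a vertex is the sum of the labels of the leaves below it; the size of a leaf is its label.

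A tree is **admissible** if $[k;\,j_1,\dots,j_r]$ holds at every non-leaf vertex, where $k$ is the size of the vertex and $j_1,\dots,j_r$ are the starred labels below it. For example, $(3^*,(2^*,2))$ is admissible if $[7;3,2]$ and $[4;2]$ hold.

**Proposition 9.** *Take an admissible tree of total size $j$. At some of its starred leaves, replace the label $j_i$ by a label $a_i$ with $a_i\prec j_i$. Suppose that every vertex of the new tree has good size, and let $a$ be its total size. Let $c_1,\dots,c_r$ be the starred labels that were not replaced. Then*
$$[a+j;\ a,c_1,\dots,c_r].$$
*In particular, $a\prec j$.*

*Proof.* We attach two modules $M_v$ and $N_v$ to each vertex $v$. Let $M_v=\Lambda_{4k-1}$, where $k$ is the new size of $v$. For a leaf with original label $l$, put
$$N_v=\begin{cases}\Lambda_{4l-1}&\text{if the leaf is unstarred,}\\ R_l&\text{if it is starred and not replaced,}\\ R_l^+&\text{if it is replaced.}\end{cases}$$
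For a vertex with children $v'$ and $v''$, put $N_v=N_{v'}\otimes N_{v''}\otimes\Lambda_1$.

By hypothesis, all $M_v$ and $N_v$ are tame. At a leaf we have $\mathcal H(M_v)\perp\mathcal H(N_v)$, by Lemma 7 if the leaf is replaced and by goodness otherwise. Corollary 6 carries this relation up to the root.

Lemma 8 now shows that $R_a\otimes R_{c_1}\otimes\cdots\otimes R_{c_r}\otimes\Lambda_q$ is tame, where the total number of variables is $(4a-1)+(4j-1)+1$. Finally, $a+j$ is good by Lemma 4(a) and (2). ∎

The next statement is proved in Section 5.

**Proposition 10.** $1\prec2$.

**Theorem 11.** *Every positive integer other than possibly $5$ and $9$ is good.*

*Proof.* For good $k$, the one-leaf tree $k^*$ gives $[2k;k,k]$ and $k\prec k$. By Proposition 10, $3$ is good. Hence $1,2,3,4,6,8,12$ are good.

Apply Proposition 9 to the following trees in order. The hypotheses of each row follow from Proposition 10, the statements $[2k;k,k]$, and the earlier rows.

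| Admissible tree | New labels | Conclusion |
|---|---|---|
| $(1^*,1)$ | $(1,1)$ | $[4;2,1]$, so $1\prec3$ |
| $(2^*,2^*)$ | $(1,2)$ | $[7;3,2]$, so $3\prec4$ |
| $(2^*,(1^*,1))$ | $(1,(1,1))$ | $[7;3,1]$, so $1\prec6$ |
| $(3^*,3^*)$ | $(1,3)$ | $[10;4,3]$, so $4\prec6$ and $3\prec7$ |
| $(2^*,2^*)$ | $(1,1)$ | $2\prec4$ |
| $(4^*,4^*)$ | $(2,2)$; $(3,4)$ | $4\prec8$; $7\prec8$ |
| $(3^*,(2^*,2))$ | $(1,(1,2))$; $(3,(1,2))$ | $4\prec7$; $6\prec7$ |
| $(4^*,(3^*,3))$ | $(3,(1,3))$; $(4,(1,3))$ | $7\prec10$; $8\prec10$ |
| $(6^*,6^*)$ | $(1,6)$; $(4,4)$ | $7\prec12$; $8\prec12$ |
| $(7^*,7^*)$ | $(3,4)$; $(4,7)$; $(6,6)$ | $7\prec14$; $11\prec14$; $12\prec14$ |
| $(7^*,8)$ | $(4,8)$ | $12\prec15$ |

In particular, $7$, $10$, $11$ and $13$ are good.

Let $\mathcal J=\{k: k-1\prec k\}$. Its elements are good, and it contains $4$, $7$ and $8$. Relabelling $(i^*,c)$ as $(i-1,c)$ gives the rule
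$$i\in\mathcal J,\quad i\prec c,\quad i+c-1\text{ good}\quad\Longrightarrow\quad i+c\in\mathcal J .$$
The pairs $(i,c)=(4,7)$ and $(4,8)$ give $11,12\in\mathcal J$. The integers $14,15,\dots,27$ then enter $\mathcal J$ one after another, using the pairs
$$(7,7),\ (7,8),\ (8,8),\ (7,10),\ (8,10),\ (7,12),\ (8,12),$$
$$(7,14),\ (11,11),\ (11,12),\ (12,12),\ (11,14),\ (12,14),\ (12,15).$$

For $k\ge28$, take $i=\lfloor k/2\rfloor$ and $c=\lceil k/2\rceil$. By induction, $i$, $c$ and $k-1$ lie in $\mathcal J$. We have $i\prec c$, either because $i=c$ or because $i=c-1$ and $c\in\mathcal J$. So $k\in\mathcal J$. ∎

## 5. Proof of Proposition 10

Let $\mathfrak g=\mathfrak{sl}_3(\mathbb C)$ with the bilinear form $\operatorname{tr}(ab)$, and let $g\in\Lambda^3\mathfrak g$ be a nonzero invariant cubic form. It is classical that the $GL(\mathfrak g)$-orbit of $g$ is open; see [Hi]. Since $2$ is good and $R_2\otimes\Lambda_1$ is thin, $\Lambda_8$ is tame. Hence $E=H(\Lambda\mathfrak g,g)$ is thin, and $\dim E_{\pm2}=56-28-1=27$.

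By Lemma 4(a), it suffices to find $\alpha_1,\alpha_2,\alpha_3\in\Lambda^2\mathfrak g$ such that

$$\sum_{i=1}^3x_i\alpha_i:(R_1)_-\otimes E_{-2}\to(R_1)_+\otimes E_2 \tag{4}$$

has rank $81$. We first find an $SO_3$-invariant choice with a six-dimensional kernel, and then perturb it.

### Step 1. A model for the map

Let $\mathcal C=\{u\varphi^T:u,\varphi\in\mathbb C^3,\ u\cdot\varphi=0\}\subset\mathfrak g$. The tensors $a\otimes a$ with $a\in\mathcal C$ span the irreducible $27$-dimensional summand $D$ of $\operatorname{Sym}^2\mathfrak g$. It carries the nondegenerate form $\langle a\otimes a,b\otimes b\rangle=\operatorname{tr}(ab)^2$. Its orthogonal complement $D^\perp$ is the nine-dimensional space of quadratic forms $a\mapsto\operatorname{tr}(Za^2)$ with $Z\in\mathfrak{gl}_3$.

Write $e_{ij}$ for the matrix units. Matching highest weight vectors gives an equivariant map $\nu:D\to\Lambda^3\mathfrak g$ with
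$$\nu(e_{13}\otimes e_{13})=e_{12}\wedge e_{23}\wedge e_{13}.$$
This highest weight does not occur in $\Lambda^6\mathfrak g$, so $g\wedge\nu(D)=0$.

Using the trace form, regard $\alpha\in\Lambda^2\mathfrak g$ as an alternating form on $\mathfrak{gl}_3$ whose kernel contains the identity matrix. For $a=u\varphi^T$ and $b=v\psi^T$ in $\mathcal C$, and a suitable identification $\Lambda^8\mathfrak g=\mathbb C$, we have

$$\alpha\wedge\nu(a\otimes a)\wedge\nu(b\otimes b)=2\operatorname{tr}(ab)\,\alpha(u\psi^T,v\varphi^T). \tag{5}$$

Indeed, both sides are invariant and have degree two in each of $a$ and $b$. Since $SL_3$ has a dense orbit on pairs of flags, it suffices to take $a=e_{13}$ and $b=e_{31}$. Both sides are then nonzero multiples of the $\Lambda^2\mathfrak h$-component of $\alpha$, where $\mathfrak h$ is the diagonal subalgebra.

Let $F$ and $F'$ be cubic polynomials in $\zeta=(\zeta_1,\zeta_2,\zeta_3)$, also viewed as symmetric trilinear forms. Consider the expression

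$$F(u,v,\varphi\times\psi)+F'(\varphi,\psi,u\times v). \tag{6}$$

As a bilinear function of $(u\psi^T,v\varphi^T)$, it is an alternating form $\alpha$. The identity matrix lies in its kernel because $F$ and $F'$ are symmetric.

As a bilinear function of $(a,b)=(u\varphi^T,v\psi^T)$, it is again alternating. So on $\mathfrak g$ it equals $\operatorname{tr}(d(a)b)$ for a skew-adjoint operator $d$. Extend $d$ to $\operatorname{Sym}^2\mathfrak g$ as a derivation. Let $\theta(F,F')\in\operatorname{End}D$ be this derivation followed by orthogonal projection to $D$. Then (5) says that
$$\alpha\wedge\nu(p)\wedge\nu(p')=\langle\theta(F,F')p,p'\rangle\qquad(p,p'\in D).$$
The map $\theta$ is $SL_3$-equivariant, where $F$ is a form on $\mathbb C^3$ and $F'$ is a form on its dual.

Identify $(R_1)_\pm$ with $\mathbb C^3$, so that $x_i$ acts as $L_i:e\mapsto e_i\times e$. Then (4) has rank $81$ as soon as the self-adjoint operator

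$$\Phi=\sum_i\theta(F_i,F_i')\otimes L_i \tag{7}$$

on $D\otimes\mathbb C^3$ is invertible for some choice of $F_i,F_i'$.

### Step 2. Restriction to $SO_3$

Let $U_j$ be the space of homogeneous polynomials of degree $j$ modulo $\zeta\cdot\zeta$. This is the irreducible representation of $SO_3$ of dimension $2j+1$. We write $L_i$ for the rotation generators in any representation.

Decompose $\mathfrak g=\mathfrak k\oplus\mathfrak p\cong U_1\oplus U_2$ into skew and symmetric matrices. The Clebsch–Gordan rule and the description of $D^\perp$ give $D=D'\oplus D''$, where
$$D'=U_4\oplus U_2\oplus U_0\subset\operatorname{Sym}^2\mathfrak k\oplus\operatorname{Sym}^2\mathfrak p,\qquad D''=U_3\oplus U_2\subset\mathfrak k\otimes\mathfrak p .$$
Transposition interchanges $F$ and $F'$ in (6). Hence $\theta(F,F)$ preserves $D'$ and $D''$, while $\theta(F,-F)$ interchanges them.

Let $s$ span $U_0$. Cubic polynomials form the representation $U_3\oplus U_1$. Therefore $\theta(F,F)s=0$, and $\theta(F,-F)s$ is a fixed multiple of the class $[F]\in U_3$. This multiple is nonzero, because the common kernel of all $\theta(F,F')$ is a proper $SL_3$-submodule of the irreducible module $D$. Normalize the inclusion $U_3\subset D''$ so that

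$$\theta(F,F)s=0,\qquad\theta(F,-F)s=[F]. \tag{8}$$

The vectors $Zs$ with $Z\in\mathfrak p$ form the summand $U_2$ of $D''$; they are not all zero, since $s$ is not $SL_3$-invariant. Equivariance gives $[Z,\theta(F,F)]=-\theta(P,-P)$, where $P=\nabla F\cdot Z\zeta$. Applying this identity to $s$ yields

$$\theta(F,F)(Zs)=[\nabla F\cdot Z\zeta]\in U_3. \tag{9}$$

### Step 3. An invariant operator

Let $\Phi_0$ be the operator (7) with $F_i=F_i'=3\zeta_i(\zeta\cdot\zeta)$. With $x=e_i$, the first summand of (6), as a function of $(a,b)$, is
$$\sum a_{pj}b_{kl}\,\epsilon_{jlm}\,(x_p\delta_{km}+x_k\delta_{pm}+x_m\delta_{pk}).$$
If $a$ and $b$ are both symmetric or both skew, the third term equals $\frac12\operatorname{tr}((L_ia)^Tb)$. The first two terms vanish in the symmetric case. In the skew case each of them is twice the third. The second summand of (6) equals the first in both cases. Therefore
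$$d=L_i\ \text{ on }\mathfrak p,\qquad d=-5L_i\ \text{ on }\mathfrak k .$$

We will use that $\sum L_i\otimes L_i$ is invertible on $U_j\otimes\mathbb C^3$ for $j\ge1$. Its eigenvalues there are $-j$, $1$ and $j+1$.

*The part $D'\otimes\mathbb C^3$.* The derivation preserves the isotypic components of $\operatorname{Sym}^2\mathfrak k\oplus\operatorname{Sym}^2\mathfrak p$, and it acts on $U_4$ as $L_i$.

For $U_2$, take a diagonal traceless matrix $Z$. The quadratic form $\operatorname{tr}(Za^2)$ has squared length $\frac14\operatorname{tr}Z^2$ on $\mathfrak k$ and $(\frac14+\frac13)\operatorname{tr}Z^2$ on $\mathfrak p$. These are in the ratio $3:7$. For the orthogonal copy $U_2\subset D'$ the ratio is thus $7:3$, and $\theta(F_i,F_i)$ acts on it as $\frac{-35+3}{10}L_i$.

So the kernel of $\Phi_0$ on $D'\otimes\mathbb C^3$ is $s\otimes\mathbb C^3$.

*The part $D''\otimes\mathbb C^3$.* Identify $Zs$ with $[\zeta\cdot Z\zeta]\in U_2$, and view elements of $U_j\otimes\mathbb C^3$ as vector-valued polynomials. By (9), $\Phi_0$ sends $p\in U_2\otimes\mathbb C^3$ to $6\,\zeta\times p\in U_3\otimes\mathbb C^3$. The kernel of this map consists of the vectors
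$$k_\ell=2(\ell\cdot\zeta)\zeta,\qquad\ell\in\mathbb C^3 .$$
Its image has dimension $12$, so it equals $\{r\in U_3\otimes\mathbb C^3:\zeta\cdot r=0\}$.

The complement of this image in $U_3\otimes\mathbb C^3$ is the unique copy of $U_4$ in $D''\otimes\mathbb C^3$. The $U_3\to U_3$ component of $\theta(F_i,F_i)$ is a multiple of $L_i$. Evaluating on a highest weight vector of $\mathfrak k\otimes\mathfrak p$ shows that the multiple is $(-5\cdot1+2)/3=-1$. So $\Phi_0$ acts on this copy of $U_4$ as a nonzero scalar.

We conclude that
$$K=\ker\Phi_0=(s\otimes\mathbb C^3)\oplus\{k_\ell\}.$$
The bilinear form is nondegenerate on $K$, since $\{k_\ell\}$ is the only copy of $U_1$ in $D''\otimes\mathbb C^3$.

Let $\Phi_0^{-1}$ denote the inverse on $K^\perp$. If $r\in U_3\otimes\mathbb C^3$ and $\zeta\cdot r=0$, then $\Phi_0^{-1}r$ lies in $U_2\otimes\mathbb C^3$, which is orthogonal to $U_3\otimes\mathbb C^3$. Hence

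$$\langle r',\Phi_0^{-1}r\rangle=\lambda\,(\zeta\cdot r',\,\zeta\cdot r)\qquad(r,r'\in U_3\otimes\mathbb C^3). \tag{10}$$

Here $\lambda\ne0$, and $(\ ,\ )$ is an invariant form on $U_4$ that is positive definite on classes of real polynomials.

### Step 4. Removing the kernel

Put $G=(\zeta_1^3,\zeta_2^3,\zeta_3^3)$ and $G'=(\zeta_1\zeta_2^2,\zeta_2\zeta_3^2,\zeta_3\zeta_1^2)$, and define
$$\Gamma=\sum_i\theta(G_i,G_i)\otimes L_i,\qquad\Gamma'=\sum_i\theta(G_i',-G_i')\otimes L_i,\qquad\Gamma_\eta=\Gamma+\eta\Gamma' .$$

By (8) and (9), $\Gamma(s\otimes e)=0$, while $\Gamma k_\ell$ and $\Gamma'(s\otimes e)$ lie in $U_3\otimes\mathbb C^3\subset K^\perp$. The vector $\Gamma'k_\ell$ lies in $D'\otimes\mathbb C^3$, and it is orthogonal to $s\otimes\mathbb C^3$ by self-adjointness. Thus $\Gamma_\eta K\subseteq K^\perp$.

By the Schur complement formula, $\Phi_0+\varepsilon\Gamma_\eta$ is invertible for small $\varepsilon\ne0$ provided that the form
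$$Q_\eta(k,k')=\langle\Gamma_\eta k,\Phi_0^{-1}\Gamma_\eta k'\rangle$$
is nondegenerate on $K$.

Use the basis $k_{e_i}$, $\eta^{-1}s\otimes e_i$ of $K$. By (10), as $\eta\to0$ the matrix of $Q_\eta$ tends to $\lambda$ times the Gram matrix of the six quartics $\zeta\cdot\Gamma k_{e_i}$ and $\zeta\cdot\Gamma'(s\otimes e_i)$. It remains to show that these are real and linearly independent in $U_4$.

Put $Z_{\ell,y}=\ell y^T+y\ell^T-\frac23(\ell\cdot y)I$, so that $k_\ell=\sum_b Z_{\ell,e_b}s\otimes e_b$. The vector $\zeta\times e_i$ is orthogonal to both $\zeta$ and $\nabla G_i$. So (9) and (8) give
$$\zeta\cdot\Gamma k_\ell=\sum_i\nabla G_i\cdot Z_{\ell,\,\zeta\times e_i}\,\zeta=-2\,\ell\cdot(\zeta\times G),\qquad \zeta\cdot\Gamma'(s\otimes e)=e\cdot(\zeta\times G').$$
Up to nonzero real factors, the six quartics are therefore
$$\zeta_2\zeta_3(\zeta_3^2-\zeta_2^2),\qquad\zeta_2\zeta_3(\zeta_1^2-\zeta_3^2),$$
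and their cyclic permutations.

The three pairs transform differently under sign changes of the coordinates. Within a pair, independence modulo $\zeta\cdot\zeta$ holds because $\zeta_3^2-\zeta_2^2$, $\zeta_1^2-\zeta_3^2$ and $\zeta\cdot\zeta$ are linearly independent. Hence $Q_\eta$ is nondegenerate for small $\eta\ne0$, and some operator (7) is invertible. ∎

## 6. Proof of Theorem 1

By Theorem 11, $\Lambda_n$ is tame for $n\equiv3\pmod4$ with $n\ne19,35$. We now show that $\Lambda_n$ is tame for every even $n$, using Lemma 4(a) in each case.

*The case $n=4k-2$.* The module $\Lambda_2$ is thin. Every $k\ge2$ is a sum $a+b$ of two good integers, and then $R_a\otimes R_b$ is thin.

*The case $n=4k$ with $k\ne5,9$.* The module $R_k\otimes\Lambda_1$ is thin.

*The cases $n=20$ and $n=36$.* Take $c=2$ and $c=6$ respectively. It suffices to show that $R_2\otimes R_{c+1}\otimes\Lambda_2$ is tame. By Lemma 4(b) and openness, it suffices to show that $M=A\otimes B\otimes\Lambda(z,z')$ is tame, where
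$$A=\tau(R_1\otimes R_1\otimes\Lambda(w)),\qquad B=\tau(R_1\otimes R_c\otimes\Lambda(w')).$$
Let $\omega$ witness $R_1\perp R_1$ for the first factors of $A$ and $B$, and put
$$T=z\omega+zz'(w+w').$$
The weights of $M$ lie in $[-4,4]$. So we need $T$ to be injective on $M_{-4}=A_-\otimes B_-$ and surjective onto $M_4=zz'A_+\otimes B_+$. We use the block notation of Lemma 5.

- An element of $M_{-4}$ killed by $T$ is killed by each of $w$, $w'$ and $\omega$. The common kernel of $w$ and $w'$ is $A^{(3)}\otimes B^{(3)}$, and $\omega$ is injective on this block.
- In $A_+\otimes B_+$, the images of $w$ and $w'$ cover every block except $A_{(3)}\otimes B_{(3)}$. That block is the image of $A^{(2)}\otimes B^{(2)}$ under $\omega$.

So $H(M,T)$ is thin, and $\Lambda_n$ is tame for all even $n$.

For odd $n$, a general cubic in the first $n-1$ variables has cohomology $\mathcal H(\Lambda_{n-1})\otimes\Lambda_1$, with weights in $[-3,3]$. By semicontinuity, the same bound holds for a general cubic in all $n$ variables.

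It remains to read off the dimensions. By (1), $h_n(t)\equiv(1+t)^n$ modulo $1+t^3$. Since $(1+t)^3\equiv3t(1+t)$, we get
$$h_{2m}(t)\equiv(3t)^{m-1}(1+t)^2,\qquad h_{2m+1}(t)\equiv(3t)^m(1+t)\pmod{1+t^3}.$$

If $\Lambda_n$ is tame, the difference of the two sides is supported in at most three consecutive degrees, so it is zero. This proves (a) and (c). For any odd $n=2m+1$, the difference is supported in degrees $m-1,\dots,m+2$. It therefore equals $\kappa_nt^{m-1}(1+t^3)$ with $\kappa_n=\dim H^{m-1}(f)$. This proves (b). ∎
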